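\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{lin}
\newcommand{\head}[1]{\textbf{\underline{#1}}}
\title{A Short Proof of the Discrete Analogue of Minkowski's Second Theorem in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Malikiosis's theorem that a $3$-dimensional convex body with successive minima $\lambda_1,\lambda_2,\lambda_3$ contains at most $\prod_i\lfloor 2/\lambda_i+1\rfloor$ lattice points. No symmetry is assumed. The proof counts residue classes in two directions and uses only convexity and the triangle inequality. Together with a recent preprint of Xue, the main lemma also gives the inequality in dimension four.
\end{abstract}

\section{Introduction}

Let $\mathcal{K}^d$ be the family of convex bodies in $\mathbb{R}^d$, that is, of compact convex sets with interior points, and let $\mathcal{L}^d$ be the family of lattices of full rank in $\mathbb{R}^d$. For $K\in\mathcal{K}^d$ and $\Lambda\in\mathcal{L}^d$, we write $\mathfrak{D}K=K-K$ for the difference body and $G(K,\Lambda)=\#(K\cap\Lambda)$ for the lattice point enumerator. The successive minima are
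\[\lambda_i=\min\bigl\{\lambda>0 \bigm| \dim\lin\bigl(\tfrac{\lambda}{2}\mathfrak{D}K\cap\Lambda\bigr)\geqslant i\bigr\},\qquad 1\leqslant i\leqslant d.\]
If $K$ is $0$-symmetric, then $\frac12\mathfrak{D}K=K$ and this is the classical definition. We put
\[q_i=\left\lfloor\frac{2}{\lambda_i}+1\right\rfloor,\]
so that $q_1\geqslant\dotsb\geqslant q_d\geqslant1$.

Minkowski's second theorem bounds the volume of $K$ by
\begin{equation}
\frac{\vol(K)}{\det(\Lambda)}\leqslant\prod_{i=1}^d\frac{2}{\lambda_i}.
\end{equation}
Betke, Henk, and Wills [BHW] proved that $G(K,\Lambda)\leqslant q_1^d$ for $0$-symmetric $K$, and conjectured the stronger inequality
\begin{equation}
G(K,\Lambda)\leqslant\prod_{i=1}^d q_i,
\end{equation}
from which (1) follows by refining the lattice. They settled the case $d=2$. Malikiosis [M] extended the conjecture to all convex bodies and proved it for $d\leqslant3$. In arbitrary dimension, (2) was obtained up to an exponential factor by Henk [H] and Malikiosis [M]; later bounds are due to Freyer and Lucas [FL], Tointon [T], and Wang and Xue [WX]. The last of these papers lists (2) as open for every $d\geqslant4$.

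We know of two earlier proofs for $d=3$. The one in [M] slices $K$ and proves a stronger statement about families of planar convex sets, by means of a case distinction, a separation argument in the plane, and an inductive translation lemma. Recently, Xue [X] recovered the result by proving the discrete monotonicity property of [M] in rank two. That proof uses a planar transference inequality and an analysis of coverings of $(\mathbb{Z}/r\mathbb{Z})^2$ by lines.

The proof given here needs no planar geometry, no induction, and no case distinction. Let $N$ be the number of residue classes modulo $q_2\Lambda$ that contain a lattice point of $K$. Counting in the direction of the first minimum gives $G(K,\Lambda)\leqslant (q_1/q_2)N$, and counting in the direction of the third gives $N\leqslant q_2^2q_3$. These two estimates are proved in section 2 and multiplied in section 3. Section 4, which is not needed for $d=3$, combines the second estimate with Xue's theorem to obtain (2) for $d=4$.

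Reduction modulo a multiple of the lattice goes back to Minkowski and is also the method of [BHW]. The idea of approaching (2) through the number of occupied classes comes from [M, section 4.2]. Our first estimate is the easy rank-one step of that approach; compare [X, Lemma 2.2]. The second estimate, Lemma 2.2 below, is to our knowledge new. Its use of the triangle inequality is related to the classical proof that the covering radius is at least $\lambda_d/2$; see [GL].

\section{Two auxiliary lemmata}

Fix $K\in\mathcal{K}^d$ and $\Lambda\in\mathcal{L}^d$, where $d\geqslant2$, and put $S=K\cap\Lambda$. For a positive integer $m$, let $N(m)$ be the number of classes in $\Lambda/m\Lambda$ that meet $S$.

Let $\|\cdot\|$ be the norm with unit ball $\mathfrak{D}K$. Thus
\begin{equation}
\|x-y\|\leqslant1\qquad\text{for all }x,y\in S.
\end{equation}
Starting from $V_0=\{0\}$, choose $a^i$ to be a shortest vector of $\Lambda\setminus V_{i-1}$, and put $V_i=\lin(a^1,\dotsc,a^i)$. The ball of radius $\|a^i\|$ about the origin contains $a^1,\dotsc,a^i$, while the lattice points of any smaller ball lie in $V_{i-1}$. Hence $\|a^i\|=\lambda_i/2$, and
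\begin{equation}
\|w\|\geqslant\|a^i\|>\frac{1}{q_i}\qquad\text{for all }w\in\Lambda\setminus V_{i-1}.
\end{equation}
By minimality each $a^i$ is primitive, so it has order exactly $m$ in $\Lambda/m\Lambda$.

\head{Lemma 2.1} \textit{We have}
\[G(K,\Lambda)\leqslant\frac{q_1}{q_2}\,N(q_2).\]

\head{Proof}: Partition $S$ according to the cosets of $\mathbb{Z}a^1$, and call the nonempty parts \emph{rows}. By convexity, a row with $n$ points has the form
\[\{x,\ x+a^1,\ \dotsc,\ x+(n-1)a^1\}.\]
By (3) we have $(n-1)\|a^1\|\leqslant1$, so $n\leqslant q_1$ by (4). The number of classes modulo $q_2\Lambda$ that this row meets is therefore
\[\min(n,q_2)\geqslant\frac{q_2}{q_1}\,n.\]
No class meets two different rows. Indeed, if $x,y\in S$ and $x-y=q_2w$ with $w\in\Lambda$, then $\|w\|\leqslant1/q_2$ by (3), and so $w\in\Lambda\cap V_1=\mathbb{Z}a^1$ by (4). Summing over the rows gives $N(q_2)\geqslant(q_2/q_1)\,\#S$. $\square$

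The next lemma is the main step. We walk around $\Lambda/m\Lambda$ in steps of $a^d$, and show that the walk cannot close up without crossing a long gap between occupied classes.

\head{Lemma 2.2} \textit{For every positive integer $m$,}
\[N(m)\leqslant m^{d-1}q_d.\]

\head{Proof}: Put $u=a^d$. Since $u$ has order $m$ in $\Lambda/m\Lambda$, the $m^d$ classes fall into $m^{d-1}$ \emph{cycles}
\[\{z+ku+m\Lambda\mid 0\leqslant k<m\},\qquad z\in\Lambda.\]
Suppose that $S$ meets exactly $n\geqslant1$ classes of such a cycle. It is enough to show that $n\leqslant q_d$.

Let these classes correspond to the integers $0\leqslant k_1<\dotsb<k_n<m$, and write
\begin{equation}
z+k_ju=x_j+mw_j,\qquad x_j\in S,\quad w_j\in\Lambda.
\end{equation}
Close the cycle by setting
\[k_{n+1}=k_1+m,\qquad x_{n+1}=x_1,\qquad w_{n+1}=w_1+u,\]
so that (5) also holds for $j=n+1$.

The $n$ differences $w_{j+1}-w_j$ add up to $u\notin V_{d-1}$, so we can fix $j$ with $w_{j+1}-w_j\notin V_{d-1}$. The $n$ gaps $k_2-k_1,\dotsc,k_{n+1}-k_n$ are positive integers with sum $m$, so each of them is at most $m-(n-1)$. Using (4), (5), and (3) in turn, we get
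\begin{align*}
m\|u\|&\leqslant m\|w_{j+1}-w_j\|\\
&=\|(k_{j+1}-k_j)u+(x_j-x_{j+1})\|\\
&\leqslant\bigl(m-(n-1)\bigr)\|u\|+1.
\end{align*}
Thus $n-1\leqslant1/\|u\|<q_d$, that is, $n\leqslant q_d$. $\square$

\section{Inequalities for $G(K,\Lambda)$}

\subsection{The general case}

The two lemmata give a bound in every dimension.

\head{Theorem 3.1.1} \textit{If $d\geqslant2$, $K\in\mathcal{K}^d$, and $\Lambda\in\mathcal{L}^d$, then}
\[G(K,\Lambda)\leqslant q_1\,q_2^{\,d-2}\,q_d.\]

\head{Proof}: By Lemma 2.1, and Lemma 2.2 with $m=q_2$,
\[G(K,\Lambda)\leqslant\frac{q_1}{q_2}\,N(q_2)\leqslant\frac{q_1}{q_2}\,q_2^{\,d-1}q_d.\quad\square\]

\subsection{The case $d=3$}

For $d=2$ and $d=3$, the bound just proved is exactly (2). In particular, we have proved the main theorem of [M], for symmetric and nonsymmetric bodies alike.

\head{Theorem 3.2.1} (Malikiosis) \textit{If $K\in\mathcal{K}^3$ and $\Lambda\in\mathcal{L}^3$, then}
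\[G(K,\Lambda)\leqslant\left\lfloor\frac{2}{\lambda_1}+1\right\rfloor\left\lfloor\frac{2}{\lambda_2}+1\right\rfloor\left\lfloor\frac{2}{\lambda_3}+1\right\rfloor.\]

Equality holds for $\Lambda=\mathbb{Z}^3$ and $K=[0,b_1]\times[0,b_2]\times[0,b_3]$ with $b_1\geqslant b_2\geqslant b_3>0$, since then $\lambda_i=2/b_i$.

\section{A reduction of inequality (2)}

\subsection{The discrete monotonicity property}

For a subgroup $\Gamma$ of $\Lambda$, let $D(\Gamma)$ be the number of cosets of $\Gamma$ that meet $K\cap\Lambda$. The \emph{discrete monotonicity property} of [M] asks that $D(r\Gamma)/r^i$ be nonincreasing in the positive integer $r$, where $i$ is the rank of $\Gamma$. The proof of [M, Theorem 4.2.1] derives (2) from this property for the subgroups $\Lambda^i=\Lambda\cap V_i$, $1\leqslant i\leqslant d-1$. We follow the same telescoping argument, but Lemma 2.2 makes rank $d-1$ unnecessary.

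\head{Theorem 4.1.1} \textit{Let $d\geqslant3$, $K\in\mathcal{K}^d$, $\Lambda\in\mathcal{L}^d$, and let $n_1\geqslant\dotsb\geqslant n_d$ be integers with $n_i\geqslant q_i$ for all $i$. Suppose that}
\begin{equation}
\frac{D(n_i\Lambda^i)}{n_i^{\,i}}\leqslant\frac{D(n_{i+1}\Lambda^i)}{n_{i+1}^{\,i}}\qquad\text{for }1\leqslant i\leqslant d-2.
\end{equation}
\textit{Then $G(K,\Lambda)\leqslant n_1\dotsm n_d$.}

\head{Proof}: Let $0\leqslant i<d$, and let $m\geqslant q_{i+1}$ be an integer. If two points of $S$ differ by $mw$ with $w\in\Lambda$, then $w\in\Lambda^i$ by (3) and (4). Hence $N(m)=D(m\Lambda^i)$. For $i=0$ this gives $N(n_1)=G(K,\Lambda)$, and for $1\leqslant i\leqslant d-2$ it turns (6) into
\[N(n_i)\leqslant\left(\frac{n_i}{n_{i+1}}\right)^iN(n_{i+1}).\]
Chaining these inequalities and applying Lemma 2.2 with $m=n_{d-1}$, we obtain
\[G(K,\Lambda)\leqslant\frac{n_1\dotsm n_{d-2}}{n_{d-1}^{\,d-2}}\,N(n_{d-1})\leqslant n_1\dotsm n_{d-1}\,q_d\leqslant n_1\dotsm n_d.\quad\square\]

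\subsection{The case $d=4$}

This subsection alone depends on an outside result, which we quote from a preprint.

\head{Theorem 4.2.1} (Xue [X, Theorem 1.1]) \textit{Let $K\in\mathcal{K}^d$, $\Lambda\in\mathcal{L}^d$, and let $\Gamma$ be a subgroup of $\Lambda$ of rank $i\leqslant2$. For all positive integers $r\leqslant s$,}
\[\frac{D(s\Gamma)}{s^i}\leqslant\frac{D(r\Gamma)}{r^i}.\]

\head{Corollary 4.2.1} \textit{Let $d\geqslant4$, $K\in\mathcal{K}^d$, $\Lambda\in\mathcal{L}^d$, and let $n_1\geqslant\dotsb\geqslant n_d$ be integers with $n_i\geqslant q_i$ for all $i$. If $n_{i+1}$ divides $n_i$ for $3\leqslant i\leqslant d-2$, then}
\[G(K,\Lambda)\leqslant n_1\dotsm n_d.\]
\textit{In particular, inequality (2) holds for every convex body in dimension four.}

\head{Proof}: For $i\leqslant2$, condition (6) follows from Theorem 4.2.1. For $3\leqslant i\leqslant d-2$, it holds because each coset of $n_{i+1}\Lambda^i$ is a union of $(n_i/n_{i+1})^i$ cosets of $n_i\Lambda^i$. So Theorem 4.1.1 applies. When $d=4$ the divisibility hypothesis is empty, and we may take $n_i=q_i$. $\square$

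This removes the hypothesis $n_d\mid n_{d-1}$ from [M, Corollary 4.1.1]. We do not prove (2) in general for $d\geqslant5$. By Theorems 4.1.1 and 4.2.1, the case $d=5$ would follow from discrete monotonicity in rank three.

\bigskip
\head{References}

[BHW] U. Betke, M. Henk, and J. M. Wills, \textit{Successive-minima-type inequalities}, Discrete Comput. Geom. 9 (1993), 165--175.

[FL] A. Freyer and E. Lucas, \textit{Interpolating between volume and lattice point enumerator with successive minima}, Monatsh. Math. 198 (2022), 717--740.

[GL] P. M. Gruber and C. G. Lekkerkerker, \textit{Geometry of Numbers}, 2nd ed., North-Holland, Amsterdam, 1987.

[H] M. Henk, \textit{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002), 377--384.

[M] R.-D. Malikiosis, \textit{A discrete analogue for Minkowski's second theorem on successive minima}, Adv. Geom. 12 (2012), 365--380; arXiv:1001.3729.

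[T] M. Tointon, \textit{New bounds in the discrete analogue of Minkowski's second theorem}, Discrete Analysis 2024:7, 6 pp.

[WX] J. Wang and F. Xue, \textit{Bounds for lattice points in terms of volume and successive minima}, preprint (2026), arXiv:2610.41125.

[X] F. Xue, \textit{The discrete monotonicity property in rank two}, preprint (2026), arXiv:2610.39026.

\end{document}
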